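\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\hatM}{\widehat{M}}
\newcommand{\vtet}{v_{\mathrm{tet}}}
\newcommand{\voct}{v_{\mathrm{oct}}}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title{All geometric limits of the mapping tori of the NBT braids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The NBT braids $\beta_q$, $q\in\Q\cap(0,1/3]$, define pseudo-Anosov homeomorphisms which converge to the tight horseshoe map as $q\to0$. Bonnot, de Carvalho, Gonz\'alez-Meneses and Hall showed that their mapping tori $M_q$ nevertheless have infinitely many geometric limits. We determine all of the geometric limits of sequences $M_{q_k}$, for every limiting value of $q_k$ and every choice of base points. As $q\to0$ there are continuum many limits, and those of finite volume have unbounded volume and any number of cusps greater than two. We also show that the previously known three-cusped limits are pairwise distinct, and that the volume of $M_q$ is comparable to the length of the continued fraction of~$q$.
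\end{abstract}

\maketitle

\section{Introduction}

This article describes the full extent of a phenomenon found by Bonnot, de Carvalho, Gonz\'alez-Meneses and Hall~\cite{BCGH}. They study the NBT braids $\beta_q$ of~\cite{Hall}, for $q\in\Q\cap(0,1/3]$. Each of these determines a pseudo-Anosov homeomorphism $\varphi_q$ of a marked sphere. It also determines a hyperbolic mapping torus $M_q$, the complement in $S^3$ of the closed braid and its axis. Their result has two halves.
\begin{itemize}
\item As $q\to0$, suitable conjugates of the $\varphi_q$ converge to a single homeomorphism, the tight horseshoe map.
\item For each rational $\nu\in[0,1)$, the manifolds $M_{1/(k+\nu)}$ converge geometrically as $k\to\infty$ to a three-cusped manifold $\hatM_\nu$. Infinitely many of the manifolds $\hatM_{i/(i+1)}$ are distinct.
\end{itemize}

We will find every limit. Write $q=[a_1,\dots,a_r]=1/(a_1+1/(a_2+\cdots))$. A sequence of such expansions can degenerate to a \emph{word} with letters in $\{1,2,\dots,\infty\}$ in three ways. If the lengths are bounded, the word is \emph{finite}. Otherwise, looking at both ends of the expansions gives a \emph{two-ended} word, and looking in the middle gives a \emph{bi-infinite} word. The \emph{value} of a finite or two-ended word is $[a_1,a_2,\dots]$, truncated before the first letter~$\infty$; it is $0$ when $a_1=\infty$. We construct an explicit hyperbolic manifold $M_w$ for each word $w$ (Definitions~\ref{def:finite} and~\ref{def:infinite}), and prove the following.
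\begin{itemize}
\item For each $\xi\in[0,1/3]$, the geometric limits of sequences $M_{q_k}$ with $q_k\to\xi$ are precisely the $M_w$ for which $w$ has value $\xi$ or is bi-infinite. The volume of $M_w$ is finite exactly when $w$ is finite (Theorem~\ref{thm:main}).
\item The three-cusped limits for $\xi=0$ are the $\hatM_\nu$, and no two of them are homeomorphic (Theorem~\ref{thm:distinct}).
\item There are continuum many limits for every $\xi$. For $\xi=0$, the limits given by two-ended words are classified up to isometry (Theorem~\ref{thm:rays} and Corollary~\ref{cor:continuum}).
\item If $w$ has length $r<\infty$ then $\vol M_w$ is comparable to $r$. For $\xi=0$ it lies between $\vtet r-O(1)$ and $\voct r+O(1)$, where $\vtet$ and $\voct$ are the volumes of the regular ideal tetrahedron and octahedron. Both coefficients are optimal (Theorem~\ref{thm:volume}).
\end{itemize}
The list of limits is complete, but we do not determine all of its repetitions. For general finite words, for example, we show only that $w\mapsto M_w$ is finite-to-one.

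\medskip

These results should be compared with what is known about punctured torus groups. The manifolds given by bi-infinite words are the familiar geometric limits of such groups, which go back to Thurston and to Bonahon and Otal (see section~11 of~\cite{Minsky}). The fact that convergents give curves of bounded length is due in that setting to Minsky~\cite{Minsky} and Bowditch~\cite{Bowditch}. Our starting point is that this theory applies to $M_q$, although its fibers are spheres with many punctures. After one curve is removed, $M_q$ splits along thrice-punctured spheres, in the manner of Adams~\cite{Adams}, into pieces controlled by a punctured torus.

Knots of large volume in related families were constructed by Baker~\cite{Baker} and by Champanerkar, Futer, Kofman, Neumann and Purcell~\cite{CFKNP}. Purcell and Souto~\cite{PS} used uniform Dehn filling estimates to obtain infinite volume limits of knot complements. Farber~\cite{Farber} organized a related family of pseudo-Anosov maps by the Farey tree.

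\medskip

Geometric limits are taken with respect to base points at which the injectivity radius is bounded below, and are considered up to isometry. We need Dehn filling estimates which are uniform in the manifold being filled. The \emph{normalized length} of a slope is its length on a cusp torus of area~$1$. Slopes of normalized lengths $L_j$ on different cusps have \emph{total normalized length} $(\sum L_j^{-2})^{-1/2}$. Part~(a) below is Thurston's~\cite{GT3M}. Part~(b) is due to Hodgson and Kerckhoff~\cite[section~5]{HK} and to Brock and Bromberg~\cite{BB}; we use the form given by Futer, Purcell and Schleimer~\cite[theorem~1.2 and section~1.3]{FPS}.

\begin{theorem}\label{thm:fill}\mbox{}
\begin{enumerate}[(a)]
\item Let $X$ be a finite volume hyperbolic $3$-manifold. Its non-trivial hyperbolic Dehn fillings have smaller volume than $X$. If the filling slopes all tend to infinity, then the fillings converge geometrically to $X$, for any choice of base points, and their volumes converge to $\vol X$.
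\item Let $X_k'$ be obtained from a finite volume hyperbolic $3$-manifold $X_k$ by filling along slopes whose total normalized length tends to $\infty$. Let $J>1$, and let $\epsilon>0$ be small. Then, for large $k$, the manifold $X_k'$ is hyperbolic and $\vol X_k'\ge\vol X_k-1$. Moreover the inclusion $X_k\to X_k'$ can be chosen so that it and its inverse restrict to $J$-bilipschitz embeddings of the $\epsilon$-thick part of each manifold into the $\epsilon/2$-thick part of the other.
\end{enumerate}
\end{theorem}

\section{The braids $\beta_q$ and the manifolds $M_w$}

Let $q=m/n\in(0,1/3]$ be in lowest terms. The $(n+2)$-braid of \cite[section~2]{BCGH} is
\[
\beta_q=(\sigma_{n+1}\cdots\sigma_1)^m\,(\sigma_{n+1}\cdots\sigma_{n-2m+2}).
\]
The first factor advances every string by $m$ places modulo $n+2$, the last $m$ strings making a full twist and passing under the others. The second takes the \emph{rogue} string, which started in position $n-m+2$, back under $2m$ strings to position $n-2m+2$. Thus $\beta_q$ is a $1$-bridge braid~\cite{Gabai}. We will draw it with straight segments, as is done for such braids in~\cite{GLV}.

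Let $V=(\R/\Z)\times\C$ be the complement of the braid axis, and let $T=\R^2/\Z^2$. Away from its core we identify $V$ with $T\times(0,\infty)$, the point $(t,he^{2\pi i\theta})$ corresponding to $((t,\theta),h)$. We call $h$ the \emph{level}; \emph{inner} and \emph{outer} refer to smaller and larger levels. A primitive vector $(n,m)$ is identified with its slope $m/n$ when convenient, and $e=(1,0)$.

\begin{definition}[The knots $K_q$]\label{def:K}
Let $v=(n,m)$, and let $y$ be a short vector in the open cone spanned by $e$ and~$v$. The knot $K_q\subset V$ consists of the projection to $T$ of the segment $[0,v+y]$, placed at level~$4$; the projection of the segment $I=[y,2e]$, placed at level~$1$; and the arcs $\{0,y\}\times[1,4]$. All sufficiently short $y$ give isotopic knots.
\end{definition}

\begin{lemma}\label{lem:model}
$M_q$ is homeomorphic to $V\setminus K_q$.
\end{lemma}

\begin{proof}
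Arrange the $n+2$ positions on a circle, so that $\sigma_{n+1}\cdots\sigma_1$ is rotation by one place. The rogue string moves back $m$ places in total and can be drawn at level~$1$, with the other strings at level~$4$.

Let $\rho$ be an irrational slightly smaller than $m/n$. Take the positions to be $\theta_j=j\rho\in\R/\Z$ for $0\le j\le n+1$, with $\theta_0$ in position $n-2m+2$. Exactly $m$ of them lie strictly between $\theta_0$ and $\theta_1$, the last being $\theta_{n+1}$. So the rogue string goes from $\theta_{n+1}$ to $\theta_0$, and the string starting at $\theta_0$, which advances $m+1$ places, ends at $\theta_1$. The non-rogue strings and the rotation by $\rho$ therefore have the same sets of initial and final points, and agree on one string. Both preserve cyclic order, so every non-rogue string advances by $\rho$.

Put $y_s=(n+s)(1,\rho)-v$. We have shown that the closed braid is given by the construction of Definition~\ref{def:K} with $y=y_1$. Now decrease $s$ from $1$ to a small positive value. If $\rho$ is close enough to $m/n$, the second coordinate of $y_s$ stays in $(0,sm/n)$. Both segments then remain embedded in $T$, and we have an isotopy to $K_q$.
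\end{proof}

The part of $T\times(0,2]$ outside $K_q$ has fundamental group $\Z^2*\langle\mu\rangle$, where $\mu$ is a meridian. Write $[p]$ for the element given by $p\in\Z^2$, and $\mu_p=[p]\mu[p]^{-1}$. Consider a loop at level~$2$ whose lift to $\R^2$ has displacement $p$, and crosses the translates $I+p_0,\dots,I+p_j$ in turn, each in the upward direction. Pushing it inwards past level~$1$ shows that, with $\mu$ suitably oriented, it represents
\begin{equation}\label{eq:cross}
\mu_{p_0}\cdots\mu_{p_j}[p].
\end{equation}

\begin{definition}[Finite words and their manifolds]\label{def:finite}
A \emph{finite word} is a sequence $w=(a_1,\dots,a_r)$ in $\{1,2,\dots,\infty\}$ with $r$ odd and $a_1\ge3$. Put $v_{-1}=(0,1)$, $v_0=e$, and
\begin{equation}\label{eq:rec}
v_i=(n_i,m_i)=a_iv_{i-1}+v_{i-2},\qquad\text{with $\infty$ read as $3$}.
\end{equation}
Let $q=m_r/n_r$, and choose levels $2=h_0<\dots<h_r=3$. Let $B_i$ be a straight closed curve in $T\setminus\{0\}$ with direction $v_i$, placed at level $h_i$. Let $U\subset T$ be a small disk about $0$ which misses these curves, and take $y$ in its interior. Write $Y=T\setminus U$, $P=U\setminus\{0,y\}$, and $c=\partial U\times\{2\}$. Define
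\[
M_w=V\setminus\Big(K_q\cup\bigcup_{a_i=\infty}B_{i-1}\Big),\qquad X_w=M_w\setminus c.
\]
\end{definition}

Each $q\in\Q\cap(0,1/3]$ has a unique expansion of odd length. This is a finite word $w$, and $M_w=M_q$. The \emph{level slope} on $B_i$ is that of a parallel curve at the same level.

\begin{lemma}\label{lem:twist}
Let the word $w'$ be obtained from $w$ by changing a letter $a_i=\infty$ to an integer $a$. Then $M_{w'}$ and $X_{w'}$ are obtained from $M_w$ and $X_w$ by Dehn filling $B_{i-1}$ along the meridian plus $\pm(a-3)$ times the level slope.
\end{lemma}

\begin{proof}
Let $\Phi$ be the shear which fixes $v_{i-1}$ and adds $(a-3)v_{i-1}$ to $v_{i-2}$. For $j\ge i-1$ it sends $v_j$ to the corresponding vector $v_j'$ of $w'$. Let $\Phi_0$ be the homotopic power of a Dehn twist, supported in a thin annulus about $B_{i-1}$. Using lifts which fix $0$, put $\Phi_s=(1-s)\Phi_0+s\Phi$. This is an isotopy of $T$.

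Let $\mathcal L_s$ be the link defining $M_w$, modified as follows: apply $\Phi_s$ to the outer segment and to the curves $B_j$ with $j\ge i$, and replace $y$ by $\Phi_s(y)$ in the other three arcs of the knot. Take $y$ short and nearly parallel to $v_r$. Then $\Phi(y)$ lies in the cone spanned by $e$ and $v_r'$, and the points $\Phi_s(y)$ lie in $U$ and have positive second coordinate. So $\mathcal L_s$ is an isotopy in the complement of $c$, and $\mathcal L_1$ is the union of $B_{i-1}$ and the link defining $M_{w'}$.

Applying $\Phi_0$ at all levels greater than $h_{i-1}$ gives a homeomorphism of the complement of a neighborhood of $B_{i-1}$. It carries the rest of the original link to the rest of $\mathcal L_0$, and changes the meridian of $B_{i-1}$ by $\pm(a-3)$ times the level slope.
\end{proof}

\begin{theorem}\label{thm:finite}
For each finite word $w$, the manifold $M_w$ is the mapping torus of a pseudo-Anosov braid. It is therefore hyperbolic of finite volume, with $2+\#\{i:a_i=\infty\}$ cusps. If words $w^k$ of the same length converge letter by letter to $w$, then $M_{w^k}$ converges geometrically to $M_w$.
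\end{theorem}

\begin{proof}
After the arcs $\{0,y\}\times[1,4]$ have been tilted slightly, the link is a closed braid in which $K=K_q$ has $n+2$ strings and $B_i$ has $n_i\le n$ strings. In the complement of $B_i$, the knot $K$ is homologous to the sum of an outer curve of class $v_r$ and an inner curve of class $2e$. Hence
\begin{equation}\label{eq:lk}
\lk(B_i,K)=n_im+2m_i=m_i(n+2)+(n_im-m_in),
\end{equation}
where $0<|n_im-m_in|\le m$ for $0\le i<r$.

The sub-braid $K$ is pseudo-Anosov, so the braid is not periodic. Suppose that it is reducible. An orbit of reducing curves bounds disjoint disks, each containing at least two but not all of the punctures. These sweep out a solid torus $W$, whose core is a closed braid with $p$ strings, say. Since $K$ is irreducible, each disk contains one, all, or none of its punctures.

In the first case $p=n+2$ and $W$ contains some $B_i$, contradicting $n_i\le n$. In the second case some $B_i$ lies outside $W$, so that $n+2$ divides $\lk(B_i,K)$, contradicting~\eqref{eq:lk}.

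In the third case, let $l$ be the linking number of $K$ with the core of $W$. If $B_i\subset W$ meets each disk $d$ times, then $(n_i,\,n_im+2m_i)=d(p,l)$. No two of the $v_i$ are parallel, so $W$ contains only one $B_i$, and $d\ge2$. Since $d$ divides $n_i$ and $2m_i$, we have $d=2$. As $n_0=1$ and $n_i\ge3$ for $i\ge1$, it follows that $p\ge2$. But then $\partial W$ is an essential torus in the cable space $V\setminus B_i$, which has none.

So the braid is pseudo-Anosov. The last statement follows from Lemma~\ref{lem:twist} and Theorem~\ref{thm:fill}(a).
\end{proof}

\begin{remark}
It follows that $\hatM_\nu=M_{(\infty,a_2,\dots,a_r)}$, where $\nu=[a_2,\dots,a_r]$. The four-cusped limit of the $\hatM_{i/(i+1)}$, found by computer experiment in~\cite{BCGH}, is $M_{(\infty,1,\infty)}$. Here $v_2=(4,1)$, in agreement with the four extra strings used there.
\end{remark}

\section{Decomposition into blocks}

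A \emph{punctured torus group} is given by a discrete faithful representation $\pi_1Y\to\mathrm{PSL}_2(\C)$ in which $c$ is parabolic. The commutator of any basis has trace $-2$. Consequently the traces of the three slopes of a Farey triangle, with suitable signs, satisfy Markoff's equation $x_1^2+x_2^2+x_3^2=x_1x_2x_3$. In particular, a bound on two of them bounds the third. We use the following results.

\begin{theorem}\label{thm:ptg}\mbox{}
\begin{enumerate}[(a)]
\item \textup{(Minsky~\cite[theorems A and B, and section~3]{Minsky})} For distinct $\alpha,\beta\in\R\cup\{\infty\}$ there is a marked punctured torus group, unique up to conjugacy, with inner end invariant $\alpha$ and outer end invariant $\beta$. A rational invariant is the slope of a parabolic curve, whose complement in $Y$ is a totally geodesic boundary component of the convex core. An irrational invariant corresponds to a geometrically infinite end. In any punctured torus group, an irrational limit of slopes with bounded traces is an end invariant.
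\item \textup{(Bowditch~\cite[theorem~1]{Bowditch})} In any punctured torus group, and for any $\kappa\ge2$, the slopes with $|\tr|\le\kappa$ span a connected subgraph of the Farey graph.
\end{enumerate}
\end{theorem}

Write $C(\alpha,\beta)$ for the oriented convex core in (a), and $O=C(\infty,0)$. Gluing two copies of $O$ gives the complement of the Borromean rings, so $\vol O=\voct$ (compare \cite[appendix~B]{GF}). We refer to thrice-punctured spheres as \emph{pants}.

One other kind of piece is needed. Let $H$ be the part of $V\setminus K_q$ at levels at most~$2$, including the core of $V$. It is a genus two handlebody, independent of $q$, with $Y$ and $P$ in its boundary.

\begin{lemma}\label{lem:H}
The group $\pi_1H$ has a basis $g,\mu$, with $\mu$ a meridian, such that $\pi_1Y=\langle g,u^2\rangle$ for $u=\mu g$. The slopes of $g$ and $u^2$ are $0$ and $1/2$.

For each rational $\alpha\in[0,1/3]$, the manifold $H$ has a finite volume hyperbolic structure $D(\alpha)$ with cusps $\mu$, $c$, $\alpha$, and totally geodesic boundary $P\sqcup(Y\setminus\alpha)$.
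\end{lemma}

\begin{proof}
Let $g$ and $\gamma$ be the loops in $Y$ through $(1/2,1/2)$ with directions $(1,0)$ and $(0,1)$. The first misses $I$. The second has a lift which crosses $I-e$ and then $I$. Since $[(0,1)]$ is trivial in $H$, formula~\eqref{eq:cross} gives $\gamma=\mu\cdot g\mu g^{-1}$, after renaming $\mu_{-e}$ as $\mu$. So $\gamma g^2=u^2$.

In the basis $g,u$ of $H_1(H)$, the classes of $\mu$, $c$ and $\alpha=m/n$ are $(-1,1)$, $0$ and $(n-2m,2m)$. Hence no two of these curves have conjugate non-trivial powers. None is a proper power. This is clear for $\mu$. For the others, cyclically reduced words show that an element of $\langle g\rangle*\langle u^2\rangle$ which is not a proper power there, and is not conjugate to $u^{\pm2}$, is not a proper power in $\langle g\rangle*\langle u\rangle$. The three curves therefore make $H$ a pared manifold. By Thurston's hyperbolization theorem~\cite{Morgan} it has a geometrically finite structure with exactly these cusps. The boundary components of the convex core are pants, and so are totally geodesic.
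\end{proof}

We call the manifolds $C(\alpha,\beta)$ and $D(\alpha)$ \emph{blocks}, and write $E=D(0)$. Given a finite word, we say that $v_i$ is \emph{pinched} if $a_{i+1}=\infty$ or $i=r$.

\begin{lemma}\label{lem:blocks}
Let $\alpha_1,\dots,\alpha_s$ be the pinched slopes of a finite word $w$, in order. Then $X_w$ is hyperbolic of finite volume, and is obtained by gluing
\[
D(\alpha_1),\ C(\alpha_1,\alpha_2),\ \dots,\ C(\alpha_{s-1},\alpha_s),\ O
\]
in a cycle, by isometries of their boundary pants.
\end{lemma}

\begin{proof}
Removing the annuli $\partial U\times[2,3]$ and $B_r\times[3,\infty)$ from $X_w$ does not change its homeomorphism type. Having done so, cut along $P\times\{2\}$, and along $(Y\setminus B_i)\times\{h_i\}$ for each pinched $v_i$. All of the pieces but the outermost are, as pared manifolds, the ones listed.

The outermost piece is $(T\setminus B_r)\times[3,\infty)$ with a trivial arc removed. It is a handlebody, whose group has a basis $g',\mu'$ consisting of a curve parallel to $B_r$ and a meridian. The two sides of $B_r$ are joined by an arc in $Y$ which crosses the outer segment once. They therefore represent $g'$ and $\mu'g'\mu'^{-1}$, and $c$ is the commutator of $g'$ and $\mu'$. The cusps are $g'$, $\mu'$ and $c$, and as before the piece is hyperbolic with totally geodesic boundary. Its group is a punctured torus group with a basis of parabolics, so it is $O$.

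Every homeomorphism between hyperbolic pants is isotopic to an isometry, so the structures fit together.
\end{proof}

The group $\pi_1X_w$ contains $r+2$ \emph{standard pairs} of elements, each defined up to simultaneous conjugacy. They are $(g,\mu)$; for each $0\le i<r$, the basis with classes $(v_i,v_{i+1})$ of the group of $Y$ at a level between $h_i$ and $h_{i+1}$; and $(g',\mu')$. We number them from $-1$ to $r$ in this order.

\begin{lemma}\label{lem:compact}
There is a compact set of pairs of elements of $\mathrm{PSL}_2(\C)$, none having a common fixed point at infinity, which contains a conjugate of every standard pair of every $X_w$.
\end{lemma}

\begin{proof}
Consider $D(\alpha)$ first. Lift to $\mathrm{SL}_2(\C)$ with $\tr\mu=2$, and put $\tau=\tr u$ and $\eta=\tr g$. The usual trace identities give $\tr[g,u]-2=(\tau-\eta)^2$ and $\tr[g,u^2]-2=\tau^2(\tr[g,u]-2)$. Hence
\begin{equation}\label{eq:trace}
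\tau(\tau-\eta)=\pm2i,\qquad \tr[g,u]=2+(\tau-\eta)^2.
\end{equation}
The slopes $0$, $1/3$, $1/2$ and $\infty$ are represented by $g$, $u^2g$, $u^2$ and $u^2g^{-2}$. Their traces are
\[
\eta,\qquad \eta(\tau^2-1)-2\tau,\qquad \tau^2-2,\qquad 2+4/\tau^2.
\]
If $|\tau|$ is very large or very small, then the first two have modulus greater than~$3$, and one of the last two has modulus less than~$3$. Now $\alpha$ has trace $\pm2$, and every path in the Farey graph from $\alpha$ to $1/2$ or $\infty$ contains $0$ or $1/3$. This contradicts Theorem~\ref{thm:ptg}(b). So $\tau$ lies in a fixed compact subset of $\C\setminus\{0\}$. The characters of the pairs $(g,\mu)$ are thus bounded, and bounded away from the reducible characters, as required.

Now consider a block $C(v_i,v_j)$, or a block $D(v_j)$ with $i=0$. The traces of $v_i$ and $v_j$ are uniformly bounded, so these slopes are joined by a Farey path along which traces are uniformly bounded. Let $i<l<j$. The path contains an endpoint of each of the edges $\{v_l,v_{l-1}\}$ and $\{v_l,v_{l-1}+v_l\}$, since these edges lie between $v_i$ and $v_j$. So it contains either $v_l$ or the other two vertices of a triangle containing $v_l$. In both cases the trace of $v_l$ is uniformly bounded. By Markoff's equation the pairs numbered $0$ to $r-1$ have bounded characters, and their commutators have trace $-2$. The last pair generates the group of the fixed block~$O$.
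\end{proof}

The next lemma identifies limits of blocks. It uses the covering theorem of Thurston and Canary~\cite{Canary}: a covering map from a tame hyperbolic $3$-manifold to one of infinite volume is finite-to-one on a neighborhood of each geometrically infinite end. Ends are taken relative to the cusps, and all hyperbolic $3$-manifolds with finitely generated group are tame (Agol, and Calegari and Gabai~\cite{CG}).

\begin{lemma}\label{lem:limits}
Let $Q_k$ be blocks with rational parameters, each with an orientation-preserving marking of its surface $Y$.
\begin{enumerate}[(a)]
\item Let $(v_i)_{i\in\Z}$ be a Farey path converging to distinct irrationals $\xi^\pm$ as $i\to\pm\infty$. Suppose that there is a $\kappa$ such that each $v_i$ has $|\tr|\le\kappa$ in $Q_k$ for all large $k$. Then $Q_k$ converges to $C(\xi^-,\xi^+)$.
\item Suppose the same of a path $(v_i)_{i\ge0}$, where $v_0$ is the inner parabolic slope of every $Q_k$. Then $Q_k$ converges to $C(v_0,\xi^+)$, respecting orientations. Similarly, for a path $(v_i)_{i\le0}$ ending at the outer parabolic slope, it converges to $C(\xi^-,v_0)$.
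\item If $\alpha_k\to\xi\notin\Q$, then $D(\alpha_k)$ converges to an oriented manifold $D(\xi)$ with totally geodesic boundary $P$, which depends only on $\xi$.
\end{enumerate}
The convergence is geometric, with base points at which the representations of $\pi_1Y$, or in case \textup{(c)} of $\pi_1H$, remain bounded.
\end{lemma}

\begin{proof}
It is enough to identify the limits of subsequences. Let $\Gamma_k$ be the Kleinian group of $Q_k$. By the trace bounds, or by Lemma~\ref{lem:compact} in case (c), we may assume that the representations in the statement converge. We may also assume that $\Gamma_k$ converges geometrically to a group $\Gamma$. By~\cite{JM}, the limit representation is discrete and faithful, and its image $G$ lies in $\Gamma$, which is discrete and torsion free. Like the manifolds $\HH^3/\Gamma_k$, the manifold $\HH^3/\Gamma$ has infinite volume.

In cases (b) and (c), normalize the group of the boundary pants $Y\setminus v_0$ or $P$ to be independent of $k$. One of its two invariant open disks, $\Omega$, contains no fixed point of a non-trivial element of any $\Gamma_k$. So $\Omega$ misses the limit set of $\Gamma$, and these pants bound the convex core of $G$ on the same side as they bound $Q_k$. Theorem~\ref{thm:ptg}(a) now identifies $G$ in case (b), and up to reflection in case (a).

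In case (c), the convergents of $\xi$ have uniformly bounded traces in $G$, by Lemma~\ref{lem:compact}. So the cover of $\HH^3/G$ corresponding to $\pi_1Y$ has a geometrically infinite end with invariant $\xi$. By the covering theorem this finitely covers an end of $\HH^3/G$, and the degree is~$1$ because $\chi(Y)=-1$. The boundary of a relative compact core has Euler characteristic $-2$, so this end and the one facing $P$ are the only ends. The homotopy equivalence from $H$ to the core thus takes $Y$ and $P$ to the two end surfaces, and the cusp annuli to the cusp annuli. By Waldhausen's theorem~\cite{Waldhausen} it is homotopic to a homeomorphism, which preserves orientation because of the position of $\Omega$. The ending lamination theorem~\cite{BCM} states that a hyperbolic $3$-manifold with incompressible ends is determined by its marked oriented relative core and its end invariants. So $G$ depends only on $\xi$, and we let $D(\xi)$ be its convex core.

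It remains to show that $\Gamma=G$. The domain of discontinuity of $G$ is empty or equal to $G\Omega$, so the two groups have the same limit set. The preimages in $\HH^3/G$ of a point of the convex core of $\Gamma$ therefore lie in the convex core of $G$, outside a neighborhood of the cusps. That region is the union of a compact set and neighborhoods of the geometrically infinite ends. By the covering theorem there are only finitely many preimages, so $[\Gamma:G]$ is finite. Since $\chi(G)=-1$, the index is $1$. Finally, convex hulls of limit sets are lower semicontinuous under geometric convergence, and the boundary plane over $\Omega$ is fixed, so the convex cores converge as well.
\end{proof}

\section{Convergence of mapping tori}

Suppose that letters $a_i$ are given for all $i$ in an infinite interval of $\Z$. There are integer vectors $v_i$ which satisfy~\eqref{eq:rec} and $\det(v_{i-1},v_i)=(-1)^{i-1}$, and they are unique up to $\mathrm{SL}_2(\Z)$. At each infinite end of the interval their slopes converge to an irrational. Form the \emph{slope list} as follows: write down in order the slopes $v_{i-1}$ with $a_i=\infty$, and adjoin the irrational limit at each infinite end towards which there are only finitely many of them.

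\begin{definition}[Infinite words and their manifolds]\label{def:infinite}
A \emph{bi-infinite word} is a sequence of letters $w=(a_i)_{i\in\Z}$. The manifold $M_w$ is obtained by gluing in order the blocks $C(\alpha,\beta)$, for consecutive entries $\alpha,\beta$ of its slope list.

A \emph{two-ended word} $w$ consists of a \emph{head} $(a_i)_{i\ge1}$ with $a_1\ge3$, and a \emph{tail} $(a_i)_{i\le-1}$. Let $\alpha_1,\alpha_2,\dots$ be the slope list of the head, normalized as in Definition~\ref{def:finite}. Let $\dots,\alpha_{-2},\alpha_{-1}$ be the slope list of the tail followed by the letter $a_0=\infty$. Either list may be finite. The manifold $M_w$ is obtained by gluing in order the blocks
\[
\dots,\ C(\alpha_{-2},\alpha_{-1}),\ O,\ D(\alpha_1),\ C(\alpha_1,\alpha_2),\ \dots,
\]
with $O$ glued to $D(\alpha_1)$ along $P$.
\end{definition}

All gluings respect orientations and match the punctures belonging to $c$. This leaves two choices for each gluing. They give isometric results, since the elliptic involution of $Y$ acts on every block $C(\alpha,\beta)$. In $M_w$ the cusp $c$ has rank one, and all other cusps have rank two.

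Let $w^k=(a^k_1,\dots,a^k_{r_k})$ be finite words with $r_k\to\infty$. They \emph{converge} to a two-ended word if $a_i^k\to a_i$ and $a^k_{r_k+1-i}\to a_{-i}$ for all $i\ge1$. The \emph{centers} of the convergence are then $0$ and $r_k+1$. They converge to a bi-infinite word with \emph{center} $s_k$ if $s_k$ is even, both $s_k$ and $r_k-s_k$ tend to $\infty$, and $a^k_{s_k+i}\to a_i$ for all $i$.

\begin{lemma}\label{lem:converge}
If $w^k$ converges to an infinite word $w$, then $M_w$ is complete and $X_{w^k}$ converges geometrically to it. The base points can be chosen so that each standard pair whose number differs from a center by a constant is represented by loops of bounded length.
\end{lemma}

\begin{proof}
Choose $N_k\to\infty$ so slowly that, within distance $N_k$ of the centers, each letter of $w^k$ equals the corresponding letter of $w$ if that is finite, and is at least $N_k$ otherwise. Change the letters of the second kind to $\infty$, and call the result $\tilde w^k$.

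By Lemma~\ref{lem:blocks}, any finite run of blocks of $M_w$ with rational parameters occurs in $X_{\tilde w^k}$ for large $k$. By Lemmas~\ref{lem:compact} and~\ref{lem:limits}, the other blocks of $M_w$ are limits of the corresponding blocks of $X_{\tilde w^k}$. (A single block may supply two of these limits, seen from its two boundary components. The distance between those components then tends to $\infty$.) So every subsequential limit of $X_{\tilde w^k}$ contains $M_w$ as an open subset. Totally geodesic pants cannot accumulate in a hyperbolic manifold, because those meeting a compact set have groups generated by loops of bounded length. Hence $M_w$ is closed too. This proves the lemma for $\tilde w^k$.

By Lemma~\ref{lem:twist}, $X_{w^k}$ is obtained from $X_{\tilde w^k}$ by filling at most $2N_k+1$ cusps. Let $B_{i-1}$ be one of them. Normalize its level slope and meridian to be the translations by $1$ and by $\omega$. Let $\gamma_-$ and $\gamma_+$ be loops of slope $v_{i-2}$, based beside $B_{i-1}$, which pass just inside and just outside it. They differ by the meridian. Since $v_{i-2}=v_i-3v_{i-1}$, Lemma~\ref{lem:compact} bounds the traces of both. The commutator of $\gamma_-$ with the level slope has trace $-2$, so the lower left entry of $\gamma_-$ has modulus~$2$. Therefore $2|\omega|\le|\tr\gamma_-|+|\tr\gamma_+|$, and $\omega$ is uniformly bounded.

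The filling slope for a letter $a\ge N_k$ has normalized length
\[
|\omega\pm(a-3)|\big/\sqrt{|\operatorname{Im}\omega|},
\]
which for large $k$ is at least a fixed positive multiple of $N_k$. The total normalized length tends to $\infty$, and Theorem~\ref{thm:fill}(b) completes the proof.
\end{proof}

\begin{corollary}\label{cor:c}
The normalized length of the meridian of $c$ in $X_w$ tends to $\infty$ with the length of the finite word $w$.
\end{corollary}

\begin{proof}
Any sequence of words with lengths tending to $\infty$ has a subsequence converging to a two-ended word. Scale the cusp torus of $c$ so that $\partial Y$ has length~$1$. Along the subsequence its area tends to $\infty$, since the cusp has rank one in the limit. The meridian crosses $\partial Y$ once, so its normalized length is at least the square root of this area.
\end{proof}

We next show that Lemma~\ref{lem:converge} accounts for all choices of base point.

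\begin{lemma}\label{lem:base}
For each $\epsilon>0$ there is an $R$ with the following property. For every finite word $w$, and at every point of the $\epsilon$-thick part of $X_w$, some standard pair is represented by loops of length at most $R$.
\end{lemma}

\begin{proof}
Remove all of $B_0,\dots,B_{r-1}$ from $X_w$. As in Lemma~\ref{lem:blocks}, the result is topologically a union of one copy of $E$ and $r+1$ copies of $O$, whose groups are generated by the standard pairs. Fix topological ideal triangulations of $E$ and $O$ in which each boundary component is divided by the three arcs joining distinct punctures.

Straighten the tetrahedra in the hyperbolic metric of $X_w$, sending each ideal vertex equivariantly to a fixed point of its peripheral group, as in \cite[section~6.5]{GT3M}. The straightened tetrahedra cover $X_w$, except perhaps for the closed geodesics homotopic to the removed curves. Indeed, after truncation the straightening extends over the filling solid tori, taking them arbitrarily close to these geodesics, to a proper self-map of $X_w$ of degree~$1$.

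So it suffices to consider a thick point in one of these tetrahedra. Lift to $\HH^3$. By Lemma~\ref{lem:compact} there is a point $p$ which is moved a bounded distance by the corresponding standard pair. Each vertex of the tetrahedron is fixed by a non-trivial element from a fixed finite list of words in this pair. The tetrahedron lies in a uniform neighborhood of the four rays from $p$ to its vertices. Our point is therefore a bounded distance from a point $x$ on the ray from $p$ to a fixed point of some element $\gamma$, where $d(p,\gamma p)$ is bounded above and $d(x,\gamma x)$ is bounded below.

Let $\ell(\gamma)$ be the translation length. Putting the fixed point at $\infty$ in the upper half space shows that
\[
d(x,\gamma x)\le\ell(\gamma)+\kappa\exp(-d(p,x))
\]
for a uniform $\kappa$. So either $d(p,x)$ is bounded above, or $\ell(\gamma)$ is bounded below. In the second case the whole ray is a bounded distance from the axis of $\gamma$, and $\ell(\gamma)\le d(p,\gamma p)$. In both cases $x$ is a bounded distance from the orbit $\langle\gamma\rangle p$.
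\end{proof}

\begin{theorem}\label{thm:main}
Let $\xi\in[0,1/3]$. A hyperbolic $3$-manifold is a geometric limit of a sequence $M_{q_k}$ with $q_k\to\xi$ if and only if it is isometric to $M_w$, where $w$ is a finite or two-ended word of value $\xi$, or is any bi-infinite word. It has finite volume if and only if $w$ is finite.
\end{theorem}

\begin{proof}
Let $Z$ be such a limit, and let $w^k$ be the word of $q_k$. We pass to subsequences freely. If the lengths $r_k$ are bounded, then $w^k$ converges to a finite word $w$ of value $\xi$, and $Z=M_w$ by Theorem~\ref{thm:finite}.

Suppose that $r_k\to\infty$. By Corollary~\ref{cor:c} and Theorem~\ref{thm:fill}(b), the sequences $M_{w^k}$ and $X_{w^k}$ have the same geometric limits. So $Z$ is the limit of $X_{w^k}$ at some base points $x_k$. By Lemma~\ref{lem:base}, a standard pair, with number $i_k$ say, is represented at $x_k$ by loops of bounded length.

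If $i_k$ or $r_k-i_k$ is bounded, we may assume that it is constant, and that $w^k$ converges to a two-ended word $w$, necessarily of value $\xi$. Otherwise we may assume that $w^k$ converges to a bi-infinite word $w$ with center $i_k$ or $i_k+1$. Lemma~\ref{lem:converge} gives base points $x_k'$ at which $X_{w^k}$ converges to $M_w$, and at which the same pair is represented by loops of bounded length. For pairs in the compact set of Lemma~\ref{lem:compact}, the set of points of $\HH^3$ moved at most a given distance by both elements has uniformly bounded diameter. So $d(x_k,x_k')$ is bounded, and $Z=M_w$.

Conversely, each word in the statement is a limit of finite words with finite letters whose values tend to $\xi$. For a bi-infinite word this is because the initial letters can be chosen freely. The same results then show that $M_w$ is a limit. If $w$ is infinite, $M_w$ has a rank one cusp and so has infinite volume.
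\end{proof}

\section{Uncountably many limit manifolds}

By Theorems~\ref{thm:finite} and~\ref{thm:main}, the finite volume limits for $\xi=0$ realize every number of cusps greater than two, and those with three cusps are exactly the $\hatM_\nu$. We first distinguish these from one another.

\begin{theorem}\label{thm:distinct}
The manifolds $\hatM_\nu$, for $\nu\in[0,1)\cap\Q$, are pairwise non-homeomorphic.
\end{theorem}

\begin{proof}
Let $\nu=\ell/m$, $n=3m+\ell$, and $q=m/n$. The curve $B_0$ can be pushed in to the core of $V$, so $\hatM_\nu=(T\times(0,\infty))\setminus K_q$. We recover $\ell$ and $m$ from the Alexander polynomial $\Delta$, which is an invariant up to units and automorphisms of $H_1=\Z^3$.

Put $f_0=-1$ and $f_j=\lfloor jn/m\rfloor$ for $1\le j\le m$. Put $p_{2j}=(f_j,j)$ and $p_{2j-1}=p_{2j}-e$. The segment $[0,v+y]$ starts at the end of $I+p_{-1}$, crosses $I+p_0,\dots,I+p_{2m-1}$ upwards in turn, and finishes at the start of $I+p_{2m}$. By~\eqref{eq:cross}, $\pi_1\hatM_\nu$ is the quotient of $\Z^2*\langle\mu\rangle$ by the Wirtinger relation
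\[
\mu_{p_{-1}}\,\mu_{p_0}\cdots\mu_{p_{2m-1}}=\mu_{p_0}\cdots\mu_{p_{2m-1}}\,\mu_{p_{2m}}.
\]
The only other relation is the commutator defining $\Z^2$, so $\Delta$ is the Fox derivative of this one with respect to $\mu$. Use the basis $z=\mu$, $x=[e]$, $t=z^2[(3,1)]$ of $H_1$, and write $\zeta_j=z^{2j}[p_{2j}]$. Then
\begin{align*}
\Delta&=[p_{-1}]+(z-1)\sum_{i=0}^{2m-1}z^i[p_i]-z^{2m}[p_{2m}]\\
&=z\sum_{j=0}^{m-1}\zeta_j+(x^{-1}-1)\sum_{j=0}^{m}\zeta_j-(xz)^{-1}\sum_{j=1}^{m}\zeta_j.
\end{align*}
This has $4m+2$ terms, so it determines $m$. If $m\le2$ then $m$ determines $\ell$, so suppose that $m\ge3$. We have $\zeta_j/\zeta_{j-1}=x^{d_j}t$, where $d_j\in\{0,1\}$, $d_1=d_m=1$, and $\sum d_j=\ell+1$.

Define the \emph{width} of a non-zero homomorphism $\psi\colon H_1\to\Z$ to be the difference between its extreme values on the terms of $\Delta$. The middle sum shows that the width is at least
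\[
|\psi(x)|+\max_{i,j}|\psi(\zeta_i)-\psi(\zeta_j)|\ \ge\ |\psi(x)|+|(\ell+1)\psi(x)+m\psi(t)|.
\]
Suppose that the width is at most $2$. If $\psi(x)=0$, then $\psi(t)=0$, so that $\pm\psi$ is the exponent of $z$ and has width exactly~$2$. If $|\psi(x)|=1$ then $\ell\ge m-2$, and $\ell=m-1$ if the width is~$1$. If $|\psi(x)|=2$ then all of the $d_j$ are equal, and $\ell=m-1$. On the other hand, $(x,t,z)\mapsto(1,-1,0)$ has width $m-\ell$. So the homomorphisms of width at most~$2$ distinguish the three cases $\ell=m-1$, $\ell=m-2$ and $\ell\le m-3$.

In the last case they single out the exponent of $z$ up to sign, and hence the middle sum. Its positive terms are the translates of its negative terms by $x^{-1}$, so it determines $x^{\pm1}$. It therefore determines the sequence $(\zeta_j)$ up to translation and reversal, the order being given by the classes modulo~$x$. Finally, $\ell+1$ is the number of $j$ for which $\zeta_j/\zeta_{j-1}$ equals the common value of the first and last of these ratios.
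\end{proof}

We turn to the limits of infinite volume. The group of $E$ is generated by the two parabolics $g$ and $\mu$. It is normalized by the rotation of order two which exchanges them. So $E$ has an orientation-preserving isometry, the \emph{flip}, which exchanges its two boundary components.

\begin{lemma}\label{lem:pants}
Let $w$ be a two-ended word of value $0$. Every embedded totally geodesic pair of pants $F\subset M_w$ with exactly one puncture in the rank one cusp is a boundary component of a block.
\end{lemma}

\begin{proof}
Suppose not, and suppose first that $F$ meets a boundary component $S$ of a block. The intersection consists of disjoint simple geodesics running between punctures. None enters the cusp $c$, where the two surfaces are parallel. The other two punctures of $S$ give parallel curves on one cusp torus, so $F$ crosses them equally often. The only system of disjoint simple geodesics in $S$ with these properties is the single arc joining these two punctures. Hence $F$ has exactly one puncture in this cusp, and in $F$ the arc joins that puncture to itself.

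The arc cuts off a monogon in $F$ containing the puncture at $c$. No other boundary component of a block meets $F$: it would do so in an arc joining the third puncture to itself, and this would cross the first arc. So the monogon lies in one block $Q$. Consider the punctured torus formed by $S$ and the cusp annulus of $Q$ which joins two of its punctures. The monogon shows that $c$ is homotopic in $Q$ to a curve on this torus which crosses the annulus once. But $c$ is null-homologous in $Q$, while the homology of the torus injects into $H_1(Q)$. For $Q=E$, this injectivity follows from Lemma~\ref{lem:H} and the flip. We have a contradiction.

So $F$ lies in the interior of a block $Q$. By homology its other two punctures lie in the same cusp of $Q$, generated by $\gamma$ say. Thus $\pi_1F=\langle\gamma,\delta\gamma\delta^{-1}\rangle$, where $[\gamma,\delta]$ is conjugate to $c^{\pm1}$. If $Q\ne E$, then $\gamma,\delta$ is a basis by Nielsen's commutator criterion. If $Q=E$, we may assume that $\gamma=g$, using the flip, and that the reduced word $\delta$ begins and ends with $\mu^{\pm1}$. Comparing $[g,\delta]$ with the cyclically reduced word $c=[g,\mu g\mu]$ then gives $\delta=(\mu g\mu)^{\pm1}$. In either case $\pi_1F$ is conjugate to the group of a boundary component of $Q$, so $F$ is that component.
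\end{proof}

\begin{definition}[Rays]
A \emph{ray} is either an infinite sequence in $\Q/\Z$, or a finite (possibly empty) sequence in $\Q/\Z$ followed by an irrational element of $\R/\Z$.

Let $w$ be a two-ended word of value $0$. Each block of $M_w$ other than $E$ has an orientation-preserving isometry to some $C(\infty,\nu)$, taking the boundary component nearer to $E$ to the inner one. Since a change of marking which fixes $\infty$ translates slopes by an integer, $\nu$ is well defined in $\R/\Z$. Reading these numbers outwards from the two sides of $E$ gives the \emph{two rays of $w$}.
\end{definition}

\begin{theorem}\label{thm:rays}
Two-ended words of value $0$ give isometric manifolds if and only if they have the same unordered pair of rays. The pairs which occur are those in which at least one ray begins with $0$.
\end{theorem}

\begin{proof}
The ordered pair of rays determines the manifold, and the flip shows that the order is immaterial.

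Conversely, an isometry preserves the rank one cusp, so by Lemma~\ref{lem:pants} it carries blocks to blocks. The group of a block is free of rank two, and by Nielsen's theorem the trace of the commutator of a basis does not depend on the basis. For $C(\alpha,\beta)$ this trace is $-2$. For $E$, equation~\eqref{eq:trace} with $\eta=2$ shows that it is $2+(\sqrt{1\pm2i}-1)^2$ for some choice of signs, which is not real. An orientation-reversing isometry conjugates traces. So the isometry takes $E$ to $E$ and preserves orientation, and it therefore preserves the pair of rays.

One ray begins with the block $O$, for which $\nu=0$. Every other block $C(\alpha,\beta)$ corresponds to a maximal run $b_1,b_2,\dots$ of finite letters, possibly empty or infinite, read away from $E$. By~\eqref{eq:rec} it has $\nu=\pm[b_1,b_2,\dots]$, with a sign which depends only on where the run starts. With either sign this takes all values in $\R/\Z$, and it is rational exactly when the run is finite. So the runs can be chosen successively to give any pair of rays as in the statement.
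\end{proof}

\begin{corollary}\label{cor:continuum}
For every $\xi\in[0,1/3]$, the two-ended words of value $\xi$ give continuum many distinct geometric limits of sequences $M_{q_k}$ with $q_k\to\xi$.
\end{corollary}

\begin{proof}
Fix a head of value $\xi$. Tails with finite letters give continuum many non-conjugate marked punctured torus groups. A single hyperbolic manifold has a countable fundamental group, which can contain only countably many of them.
\end{proof}

\section{Volumes}

The volumes of the $\hatM_\nu$ are plotted in~\cite{BCGH} for denominators up to~$14$. The next theorem shows that they are unbounded, and gives their rate of growth.

\begin{theorem}\label{thm:volume}
There is a constant $\kappa$ such that every finite word $w$ of length $r$ satisfies
\[
r/\kappa\le\vol M_w\le\voct r+\kappa.
\]
If $a_1=\infty$, then $\vol M_w\ge\vtet r-\kappa$. Neither $\vtet$ nor $\voct$ can be improved for words with $a_1=\infty$.
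\end{theorem}

\begin{proof}
The manifold $M_w$ is a Dehn filling of $X_{(\infty,\dots,\infty)}$, which has volume $\vol E+(r+1)\voct$. This gives the upper bound. By Corollary~\ref{cor:c} and Theorem~\ref{thm:fill}(b), $\vol M_w\ge\vol X_w-1$ for large $r$. So $\voct$ is optimal. Since volumes of hyperbolic $3$-manifolds are bounded away from $0$, it also suffices to prove the lower bounds for $X_w$.

For each $0\le i<r$, Lemma~\ref{lem:compact} gives a point $x_i\in X_w$ at which the standard pair numbered $i$ is represented by loops of uniformly bounded length. By the Margulis lemma the injectivity radius at $x_i$ is uniformly bounded below. So boundedly many homotopy classes of loops of a given length are based there. The pairs are mutually non-conjugate, since the classes $n_i\in H_1(V)$ are distinct. Hence a unit ball about $x_i$ contains boundedly many of the $x_j$, and $\vol X_w$ is at least a fixed positive multiple of $r$.

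Suppose that $a_1=\infty$, and put $a_{r+1}=\infty$. Remove $E$ from $X_w$ and glue the two resulting boundary components together. The manifold $Z$ so obtained is the complement of some level curves in a punctured torus bundle. Its monodromy is, up to sign,
\[
\prod_{i=1}^{r+1}\begin{pmatrix}a_i&1\\1&0\end{pmatrix}
=\begin{pmatrix}1&1\\0&1\end{pmatrix}^{a_1}\begin{pmatrix}1&0\\1&1\end{pmatrix}^{a_2}\cdots\begin{pmatrix}1&0\\1&1\end{pmatrix}^{a_{r+1}},
\]
with $\infty$ read as $3$. By \cite[theorem~B.1]{GF}, a bundle whose monodromy has $r+1$ such syllables has volume at least $(r+1)\vtet$. So $\vol X_w=\vol E+\vol Z>(r+1)\vtet$.

If $w=(\infty,1,\dots,1)$, then $Z$ is the union of a fixed piece containing the two removed curves and of $r+O(1)$ layered ideal tetrahedra, one for each step in the Farey tessellation. A hyperbolic manifold with an ideal triangulation by $N$ tetrahedra has volume at most $N\vtet$~\cite{GT3M}. So $\vtet$ is optimal.
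\end{proof}

\begin{corollary}
Each hyperbolic manifold is isometric to $M_w$ for at most finitely many finite words $w$.
\end{corollary}

\begin{proof}
Words giving the same manifold have bounded length. If there were infinitely many, a sequence of distinct ones would converge to a finite word $w$. By Lemma~\ref{lem:twist} and Theorem~\ref{thm:fill}(a), their common volume would be both less than and equal to $\vol M_w$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Adams} C.~Adams, \emph{Thrice-punctured spheres in hyperbolic $3$-manifolds}, Trans. Amer. Math. Soc. \textbf{287} (1985).

\bibitem{Baker} K.~Baker, \emph{Surgery descriptions and volumes of Berge knots I: large volume Berge knots}, J. Knot Theory Ramifications \textbf{17} (2008).

\bibitem{BCGH} S.~Bonnot, A.~de Carvalho, J.~Gonz\'alez-Meneses, and T.~Hall, \emph{Limits of sequences of pseudo-Anosov maps and of hyperbolic $3$-manifolds}, Algebr. Geom. Topol. \textbf{21} (2021), 1351--1370.

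\bibitem{Bowditch} B.~Bowditch, \emph{Markoff triples and quasifuchsian groups}, Proc. London Math. Soc. \textbf{77} (1998).

\bibitem{BB} J.~Brock and K.~Bromberg, \emph{On the density of geometrically finite Kleinian groups}, Acta Math. \textbf{192} (2004).

\bibitem{BCM} J.~Brock, R.~Canary, and Y.~Minsky, \emph{The classification of Kleinian surface groups, II: the ending lamination conjecture}, Ann. of Math. \textbf{176} (2012).

\bibitem{CG} D.~Calegari and D.~Gabai, \emph{Shrinkwrapping and the taming of hyperbolic $3$-manifolds}, J. Amer. Math. Soc. \textbf{19} (2006).

\bibitem{Canary} R.~Canary, \emph{A covering theorem for hyperbolic $3$-manifolds and its applications}, Topology \textbf{35} (1996).

\bibitem{CFKNP} A.~Champanerkar, D.~Futer, I.~Kofman, W.~Neumann, and J.~Purcell, \emph{Volume bounds for generalized twisted torus links}, Math. Res. Lett. \textbf{18} (2011).

\bibitem{Farber} E.~Farber, \emph{A Farey tree structure on a family of pseudo-Anosovs}, arXiv:2303.00771.

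\bibitem{FPS} D.~Futer, J.~Purcell, and S.~Schleimer, \emph{Effective bilipschitz bounds on drilling and filling}, Geom. Topol. \textbf{26} (2022).

\bibitem{Gabai} D.~Gabai, \emph{$1$-bridge braids in solid tori}, Topology Appl. \textbf{37} (1990).

\bibitem{GLV} J.~Greene, S.~Lewallen, and F.~Vafaee, \emph{$(1,1)$ L-space knots}, Compos. Math. \textbf{154} (2018).

\bibitem{GF} F.~Gu\'eritaud, with an appendix by D.~Futer, \emph{On canonical triangulations of once-punctured torus bundles and two-bridge link complements}, Geom. Topol. \textbf{10} (2006).

\bibitem{Hall} T.~Hall, \emph{The creation of horseshoes}, Nonlinearity \textbf{7} (1994).

\bibitem{HK} C.~Hodgson and S.~Kerckhoff, \emph{The shape of hyperbolic Dehn surgery space}, Geom. Topol. \textbf{12} (2008), 1033--1090.

\bibitem{JM} T.~J{\o}rgensen and A.~Marden, \emph{Algebraic and geometric convergence of Kleinian groups}, Math. Scand. \textbf{66} (1990).

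\bibitem{Minsky} Y.~Minsky, \emph{The classification of punctured-torus groups}, Ann. of Math. \textbf{149} (1999).

\bibitem{Morgan} J.~Morgan, \emph{On Thurston's uniformization theorem for three-dimensional manifolds}, The Smith conjecture, Academic Press, 1984.

\bibitem{PS} J.~Purcell and J.~Souto, \emph{Geometric limits of knot complements}, J. Topol. \textbf{3} (2010).

\bibitem{GT3M} W.~Thurston, \emph{The geometry and topology of three-manifolds}, Princeton lecture notes, 1978--1980.

\bibitem{Waldhausen} F.~Waldhausen, \emph{On irreducible $3$-manifolds which are sufficiently large}, Ann. of Math. \textbf{87} (1968).

\end{thebibliography}

\end{document}
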